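\documentclass[prb]{revtex4}
\usepackage{times}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Thermodynamics of a thick polymer inside a spherical cavity:
the exact packaging work at large thickness and a ceiling for DNA}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the work needed to confine a long thick polymer in a
sphere, for the tube model that Marenduzzo and Micheletti studied by
extrapolating simulations of up to 200 beads. When the thickness is
large compared with the bead spacing, and the sphere is large compared
with the persistence length, we prove that the work is given by the
convex envelope of the Khokhlov--Semenov free energy. This holds at
every value of the reduced density and for any added bending rigidity.
The proof uses no virial expansion and assumes nothing about the order
inside the cavity. It follows that the loading force first grows
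linearly with density and then passes through a plateau. For the actual
thickness of double-stranded DNA we prove, by a separate argument, that
the thickness-induced work of a long chain is less than $0.53\,k_BT$
per base pair up to 85\% of the density of the $\phi$29 genome. The
extrapolated value, $0.55\,k_BT$, lies above this ceiling.
\end{abstract}

\maketitle

\section{Introduction}

This study aims to obtain the free energy of a densely confined thick
polymer directly from its microscopic definition. The motivation comes
from bacteriophages. The portal motor of $\phi$29 works against forces
that reach about 50 pN, and spends roughly $1\,k_BT$ per base pair to
load the genome \cite{smith}. One would like to know how much of this
cost follows from the mere fact that DNA is a tube of finite radius.

Marenduzzo and Micheletti \cite{mm} posed this question for a chain
whose only parameters are its thickness and its bead spacing. They
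simulated chains of $N\le200$ beads and extrapolated in $1/N$ at fixed
density. At about 85\% of the density of $\phi$29 they obtained a work
of $0.55\,k_BT$ per bead and a force of 16 pN. They regarded the
extrapolation as conservative, but could not determine the exponent of
the finite-size corrections.

Simulations have since reached realistic genome lengths
\cite{petrov,maren08}, and their relation to continuum elastic theories
\cite{purohit} has been clarified \cite{benshaul}. Scaling regimes of
confined semiflexible chains have been classified \cite{sakaue}. The
most detailed analytical description of the steric cost combines the
excluded volume of Onsager \cite{onsager} with the orientational
entropy of a wormlike chain. It is due to Khokhlov and Semenov
\cite{ks}, and has been solved numerically in bulk \cite{vroege,chen}
and in a sphere \cite{liang}. This theory truncates the virial series
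at second order. It has long been expected to become exact for slender
chains, but to our knowledge this has not been proved. The closest
rigorous results concern a semiflexible chain without self-avoidance in
a channel \cite{hv}, rigid rods at densities where the virial series
converges \cite{jkt}, and rods on a lattice \cite{dg,he}.

We obtain two results for the model of Ref.~\cite{mm}. The first,
Eq.~(\ref{main}), is the exact packaging work in the limit of large
thickness. It shows that the Khokhlov--Semenov theory, supplemented by
a Maxwell construction, is exact for a single off-lattice chain on both
sides of the ordering transition. The second, Eq.~(\ref{ceiling}), is
an upper bound on the work at the thickness of DNA, and it excludes the
extrapolated value. Neither result relies on simulations.

\section{Theory and Methods}

Energies are measured in units of $k_BT$ and lengths, for the moment,
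in units of the bead spacing. The beads are $r_1,\dots,r_N$, with unit
bonds $t_i=r_{i+1}-r_i$. The chain is \emph{thick} if every circle
through three distinct beads has radius larger than $\Delta$
\cite{gm,mm}. We assume $\Delta\ge3$. For DNA,
$\Delta=1.25/0.34\simeq3.68$.

For consecutive beads the constraint reads $|t_i-t_{i-1}|<1/\Delta$.
Let $P$ be the law of the chain subject to this local constraint only.
The first bond is uniform, and each later bond is drawn from the
allowed cap with weight $\exp(-\kappa|t_i-t_{i-1}|^2/2)$. The two
models of Ref.~\cite{mm} correspond to $\kappa=0$ and $\kappa>0$. We
define the persistence length $\ell$ by $\langle t_i\cdot
t_{i-1}\rangle=1-1/\ell$. For $\kappa=0$ the variable
$|t_i-t_{i-1}|^2$ is uniform and $\ell=4\Delta^2$. In general
$\ell\ge4\Delta^2$.

The chain \emph{fits} if its beads lie in some ball of radius
$R-\Delta$. The packaging work is
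\begin{equation}
F_N(R)=-\log P(\text{thick and fits})+\log P(\text{thick}).
\label{work}
\end{equation}
We use the smallest enclosing sphere, which Ref.~\cite{mm} approximates
by one centred at the centre of mass, and we omit the two phantom beads
that cap the ends. The density is $x=N/R^3$ and the volume fraction is
$\varphi=3\Delta^2x/4$.

The mean-field theory to be compared with Eq.~(\ref{work}) involves the
reduced density
\begin{equation}
c=\tfrac38\,\Delta\,\ell\,x ,\qquad \bar c=4c/\pi .
\end{equation}
For a function $f\ge0$ on the unit sphere, with normalized area element
$du$, put
\begin{equation}
I[f]=\frac12\int|\nabla\sqrt f|^2du ,\qquad
S[f]=\iint|u\times v|\,f(u)f(v)\,du\,dv .
\end{equation}
The Khokhlov--Semenov free energy per persistence length is
\begin{equation}
\gamma(c)=\inf\Big\{I[f]+\bar c\,S[f]\ :\ \int f\,du=1\Big\}.
\label{ksf}
\end{equation}
Since $S[1]=\pi/4$, we have $0\le\gamma(c)\le c$. We denote by
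$\Phi(c)$ the largest convex function below $c\gamma(c)$ on
$[0,\infty)$.

To connect the two descriptions we first translate the three-body
constraint into conditions on distances. A chain that obeys the local
constraint is thick provided that
\begin{equation}
|r_i-r_k|>2\Delta\quad\text{whenever}\quad|i-k|\ge3\Delta .
\label{suff}
\end{equation}
Only triplets $i<j<k$ with $k-i<3\Delta$ need checking. Suppose that
such a triplet lies on a circle of radius at most $\Delta$. It then
lies on a sphere of radius $\Delta$, with centre $o$. The numbers
$s_n=|r_n-o|^2-\Delta^2$ vanish at $i,j,k$ and satisfy
\[
s_{n+1}-2s_n+s_{n-1}=2+2(r_n-o)\cdot(t_n-t_{n-1})>-s_n/\Delta^2 .
\]
The lowest Dirichlet eigenvalue of minus the second difference on
$[i,k]$ is $4\sin^2[\pi/(2(k-i))]>\Delta^{-2}$. The maximum principle
therefore gives $s_j<0$, a contradiction.

Conversely, say that two disjoint portions of chain \emph{clash} if two
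of their beads are within $2\Delta-2$, while no end bead of either is
within $2\Delta$ of a bead of the other. A thick chain has no clash. To
see this, move along the second portion. The distance to the beads of
the first changes by at most one per step, so some bead $j$ is at a
distance in $[\Delta,2\Delta-2]$ from its nearest bead $i$, which is
not an end bead. Let $e$ be the unit vector from $r_i$ to $r_j$.
Minimality gives $t_i\cdot e\le1/(2\Delta)$ and $-t_{i-1}\cdot
e\le1/(2\Delta)$, whence $|t_i\cdot e|\le3/(2\Delta)$. By the law of
sines the circle through $i,i+1,j$ has radius at most
$(\Delta-\frac12)[1-9/(4\Delta^2)]^{-1/2}\le\Delta$.

In the analysis of large $\Delta$ we measure lengths in units of
$\ell$. The tube diameter, chain length and cavity volume become
\begin{equation}
d=2\Delta/\ell\to0,\qquad L=N/\ell,\qquad V=\frac{4\pi R^3}{3\ell^3},
\qquad\text{with}\quad Ld/V=\bar c .
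\end{equation}
The chain is viewed as a polygonal curve, and arclengths are tacitly
rounded to whole bonds. The letter $C$ denotes constants. Under $P$ the
state $\zeta=(r,u)$, made of position and tangent, is a Markov chain
that preserves $m(d\zeta)=dr\,du$. The tangent steps are isotropic,
with mean square $2/\ell$ and fourth moment $O(\ell^{-2})$. By the
standard diffusion approximation \cite{sv} the chain converges in law
to the wormlike chain, whose generator is
$u\cdot\nabla_r+\frac12\nabla_u^2$. By Skorokhod's representation we
may take the tangents to converge uniformly on bounded intervals,
almost surely. Three further facts are needed.

The first concerns the volume $v(\alpha,\beta)$ of the set of
translations that bring a curve $\alpha$ within distance $d$ of a curve
$\beta$. For curves of lengths $|\alpha|,|\beta|\ge d$,
\begin{equation}
v(\alpha,\beta)\le Cd\,|\alpha||\beta| ,\qquad
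\limsup_{d\to0}\frac{v(\alpha,\beta)}{d}\le
2\iint|\alpha'(s)\times\beta'(t)|\,ds\,dt .
\label{excl}
\end{equation}
The second inequality holds when the tangents converge uniformly to
continuous functions, which appear on its right-hand side. For the
first, cut both curves into arcs of length about $d$. For the second,
cut them into arcs of length $Md$. Each arc is within $o(d)$ of a
straight segment, and two such segments at angle $\vartheta$ exclude a
volume $2M^2d^3\sin\vartheta+O(Md^3)$. Sum over pairs and let
$M\to\infty$.

The second fact concerns the transition densities
$q^\Delta_t(\zeta,\zeta')$ of the chain, relative to $m$, and their
wormlike counterparts $q_t$. The latter are continuous by
H\"ormander's theorem, since commutators of the tangent rotations with
$u\cdot\nabla_r$ generate all translations. They are positive for
$|r-r'|<t$. Indeed, write $q_t=q_{t-s}q_s$ with $s$ small. The second
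factor is positive on an open set within distance $s$ of $r'$, and the
first gives this set positive probability because a Brownian tangent
can follow any continuous path. In particular $q_4$ is bounded below
for $|r-r'|\le3$. Passing through a row of balls of unit volume gives,
for integer $k\ge1$,
\begin{equation}
q_{4k}(\zeta,\zeta')\ge e^{-Ck}\qquad\text{if }|r-r'|\le k .
\label{positive}
\end{equation}
We claim moreover that
\begin{equation}
\int|q_t^\Delta(\zeta,\zeta')-q_t(\zeta,\zeta')|\,m(d\zeta')\to0 .
\label{tv}
\end{equation}
By Euclidean invariance this integral does not depend on $\zeta$.

To prove Eq.~(\ref{tv}), pivot the chain about its tangent lines at $k$
fixed arclengths in $(0,t)$, through independent uniform angles. This
leaves its law unchanged. For a given conformation the final state is
an analytic function $\Psi^\Delta$ of the angles, which converges in
$C^1$ to its wormlike analogue $\Psi$. If the infinitesimal rotations
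about the $k$ lines span all infinitesimal rigid motions, $\Psi$ has
full rank at zero angles, and hence almost everywhere. A local change
of variables then shows that the law of $\Psi^\Delta$ converges to that
of $\Psi$ in total variation (compare Ref.~\cite{abp}).

It remains to see that the spanning condition has probability tending
to one as the arclengths exhaust a dense set. If it fails for the whole
set, there are vectors $(A,B)\ne0$ with $u(s)\cdot(A+B\times
r(s))\equiv0$. The quadratic variation of this expression is
$\int|u\times(A+B\times r)|^2ds$, so $A+B\times r\equiv0$. The curve is
then straight, which has probability zero.

The third fact follows from the first two. Fix $0<t_0<T$. Uniformly in
the initial state and in a prescribed curve $\beta$ of length at most
$T$,
\begin{equation}
P(\text{the part $[t_0,T]$ comes within $d$ of }\beta)\to0 .
\label{miss}
\end{equation}
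This is because, by Eq.~(\ref{tv}), the state at $t_0$ has a bounded
density apart from an arbitrarily small mass, and Eq.~(\ref{excl})
applies to the bounded part. Consequently a chain of fixed length $T$
satisfies (\ref{suff}) with probability tending to one: cut it into
short arcs, apply Eq.~(\ref{miss}) to non-adjacent arcs, and note that
adjacent arcs are nearly straight with high probability.

Finally we recall three standard tools. The relative entropy
$H(\rho|\nu)$ is jointly lower semicontinuous, and satisfies
$H(\rho|\nu)\ge\int G\,d\rho-\log\int e^Gd\nu$ for bounded $G$. The
Lov\'asz local lemma \cite{as} concerns events $E$ determined by
independent variables. If numbers $x_E\in[0,1)$ satisfy $\Pr(E)\le
x_E\prod(1-x_{E'})$, the product running over the other events that
share a variable with $E$, then no event occurs with probability at
least $\prod_E(1-x_E)$. Pr\'ekopa's theorem \cite{prekopa} states that
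marginals of log-concave functions are log-concave.

\section{Results}

Our main result is the following. \emph{Let $\Delta\to\infty$ and
$R/\ell\to\infty$ in any manner, with any $\kappa=\kappa(\Delta)\ge0$,
and let the reduced density tend to $c\in(0,\infty)$. Then}
\begin{equation}
\ell\,\frac{F_N(R)}{N}\longrightarrow\frac{\Phi(c)}{c} .
\label{main}
\end{equation}
This includes the case in which $N\to\infty$ is taken first, as in
Ref.~\cite{mm}. We shall bound $-L^{-1}\log P(\text{thick and fits})$
from below and from above by $\Phi(c)/c$, and then show that the second
term of Eq.~(\ref{work}) is negligible.

We begin with the lower bound. A supporting line of $\Phi$ at $c$
provides numbers $\mu,p\ge0$ such that, for every $f\ge0$, normalized
or not,
\begin{equation}
I[f]+S[f]\ge\mu\int f\,du-p ,\qquad \mu-p/\bar c=\Phi(c)/c .
\label{line}
\end{equation}
Fix a large $T$ and a cube of side $\Lambda=T^2$. A \emph{piece} is a
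chain of length $T$. Let $\nu^\Delta$ be its law under $P$ when it
starts uniformly in the cube, and let $\nu$ be the wormlike limit. For
a law $\rho\ll\nu$, let $\tilde\rho(r,u)$ be the expected length per
unit volume and orientation, which has total mass $T$. Put
$B(\rho)=\int S[\tilde\rho(r,\cdot)]\,dr$.

The first step shows that structure on the scale of the tube diameter
cannot reduce the clash probability at a bounded cost in entropy. If
$\rho^\Delta\to\rho$ weakly and $H(\rho^\Delta|\nu^\Delta)$ stays
bounded, then
\begin{equation}
\liminf d^{-1}\,(\rho^\Delta\otimes\rho^\Delta)(\text{clash})\ge2B(\rho).
\label{clash}
\end{equation}
Truncating the density of $\rho^\Delta$ at height $M$ removes a mass
$O(1/\log M)$, and $B$ is lower semicontinuous in total variation by
Fatou's lemma. It is therefore enough to treat measures
$\rho^\Delta\le M\nu^\Delta$.

Cut both pieces into segments of length $\epsilon$. Let $E_{ab}$ be the
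event that segment $a$ of the first comes within $d'=(2\Delta-3)/\ell$
of segment $b$ of the second. It implies a clash unless an end bead is
within $d$ of the other piece, which has probability $O(d^2)$. Two
different events $E_{ab}$ and $E_{a'b'}$ occur together with
probability $o(d)$. It suffices to check this under
$\nu^\Delta\otimes\nu^\Delta$ and for $a<a'$. An initial arc of $a'$ of
length $t_0$ contributes $O(t_0d)$, with $t_0$ arbitrary. For the rest
of $a'$, condition on the second piece and on the first up to the start
of $a'$. Then $E_{ab}$ contributes a factor $O(d)$ and Eq.~(\ref{miss})
a factor $o(1)$. Hence the clash probability is at least
$\sum_{a,b}\Pr(E_{ab})-o(d)$.

Describe a segment by its starting point and its shape $\alpha(s)$,
with $\alpha(0)=0$, and let $\Pi$ be the law of the shape under $P$.
Segment $a$ has a density $F_a(r,\alpha)\le M/\Lambda^3$ relative to
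$dr\,\Pi(d\alpha)$, with bounded support in $r$. Put
$G_a(r,\alpha)=\int_0^\epsilon F_a(r-\alpha(s),\alpha)\,ds$.

Take a small $\delta$. Consider shapes $\alpha,\beta$ whose tangents
stay within $\delta$ of their initial values $u,v$, with $|u\times
v|\ge\sqrt\delta$, and let $n$ be the unit normal to $u$ and $v$. The
map $(s,t,h)\mapsto\alpha(s)-\beta(t)+hn$ differs from a linear map of
least singular value at least $\sqrt{\delta/2}$ by a map of Lipschitz
constant at most $\sqrt2\,\delta$. It is thus injective, and its
Jacobian is at least $|u\times v|-\sqrt\delta$. Choose a continuous
$\chi(\alpha,\beta)$ between $0$ and $(|u\times v|-\sqrt\delta)_+$,
which vanishes if either tangent deviates by more than $\delta$ and
takes the upper value if both deviate by less than $\delta/2$.
Changing variables,
\begin{equation}
\Pr(E_{ab})\ge\iint\Pi(d\alpha)\Pi(d\beta)\,\chi(\alpha,\beta)
\int_{-d'}^{d'}dh\int dr\,G_a(r,\alpha)\,G_b(r+hn,\beta).
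\label{overlap}
\end{equation}

We pass to the limit in Fourier space, as in the averaging lemmas of
kinetic theory \cite{glps}. One has $\hat G_a=\hat F_aA_\alpha$, with
$A_\alpha(k)=\int_0^\epsilon e^{-ik\cdot\alpha(s)}ds$. By the
Cauchy--Schwarz inequality, wave vectors $|k|>k_0$ contribute to
Eq.~(\ref{overlap}) at most
\[
2d'\,\|F_a\|_2\,\|F_b\|_2\,\sup_{|k|>k_0}\int|A_\alpha(k)|^2\,\Pi(d\alpha).
\]
The supremum vanishes as $\Delta,k_0\to\infty$. Indeed, along a
sequence with $k/|k|\to e$, the limiting tangent is almost surely
continuous with $e\cdot\alpha'(s)\ne0$ for almost every $s$. On an
interval where the derivative of the phase stays within a small
relative error $\delta'$ of a diverging constant, the integral is at
most $\delta'$ times the length, plus $o(1)$. So $A_\alpha(k)\to0$.

For $|k|\le k_0$ the shift $hn$ becomes irrelevant and weak convergence
applies. The right-hand side of Eq.~(\ref{overlap}), divided by $2d$,
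therefore tends to $\iint\Pi\,\Pi\,\chi\int G_aG_b\,dr$ evaluated for
$\rho$. The sum of these limits over $a,b$ differs from $B(\rho)$ only
in that $\chi$ replaces $|\alpha'(s)\times\beta'(t)|$. Since the
densities are bounded, letting $\epsilon\to0$ and then $\delta\to0$
proves Eq.~(\ref{clash}).

The second step is a bound of Donsker--Varadhan type \cite{dv}:
\begin{equation}
H(\rho|\nu)\ge\int I[\tilde\rho(r,\cdot)]\,dr-1 .
\label{dirichlet}
\end{equation}
Let $W(r,u)$ be bounded, with $\int W(r,u)f(u)\,du\le I[f]$ for every
$r$ and $f\ge0$. As $u\cdot\nabla_r$ is antisymmetric, the operator
$u\cdot\nabla_r+\frac12\nabla_u^2+W$ generates a contraction of
$L^2(m)$. A piece ends in a cube of side $\Lambda+2T$, so the
Feynman--Kac formula gives
$\int\exp(\int_0^TW\,ds)\,d\nu\le(1+2/T)^{3/2}\le e$. Hence
$H(\rho|\nu)\ge\int W\tilde\rho\,dm-1$. The functional $I$ is convex,
lower semicontinuous and homogeneous of degree one, so it is the
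supremum of countably many bounded linear functionals. Choosing the
best of finitely many of them at each $r$ yields
Eq.~(\ref{dirichlet}).

The third step replaces the virial expansion. It follows the growth of
entropy under successive conditioning, a device used in combinatorics
and optimization \cite{rt,kozma}. Let $P_n$ be the probability that $n$
independent pieces of law $\nu^\Delta$ have no clash, and condition on
this event. Let $\rho_k$ be the conditional law of piece $k+1$ given
the first $k$, and put $h_k=\langle H(\rho_k|\nu^\Delta)\rangle$. The
chain rule gives
\begin{equation}
-\log P_n=\sum_{k=0}^{n-1}h_k .
\end{equation}
By exchangeability, $h_{k+1}-h_k$ is the mutual information of pieces
$k+1$ and $k+2$ given the first $k$. Both have conditional law
$\rho_k$, and they never clash. Therefore
\begin{equation}
h_{k+1}-h_k\ge\big\langle-\log[1-(\rho_k\otimes\rho_k)(\text{clash})]\big\rangle
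\ge\big\langle(\rho_k\otimes\rho_k)(\text{clash})\big\rangle .
\label{increment}
\end{equation}

Let $nd\to\lambda\in(0,\infty)$. In bounding $-\log P_n$ from below we
may assume that it is $O(n)$. Since $h_k$ increases, $h_{\lfloor
tn\rfloor}$ is then bounded for each $t\in(0,1)$, and the random
measures $\rho_{\lfloor tn\rfloor}$ are tight. Along a subsequence they
converge in law to a random measure $\rho$ whose law \emph{does not
depend on $t$}. Indeed, by exchangeability the averages of a bounded
test function over the first $k=\lfloor tn\rfloor$ pieces and over the
last $n-k$ differ by $O(n^{-1/2})$ in $L^2$. Conditioning on the first
$k$ shows that its $\rho_k$-average is equally close to the former, and
hence to the average over all $n$ pieces.

Lower semicontinuity gives $\liminf h_{\lfloor tn\rfloor}\ge\langle
H(\rho|\nu)\rangle$. By Eq.~(\ref{clash}) and Fatou's lemma, the
increment (\ref{increment}) at $k=\lfloor tn\rfloor$, divided by $d$,
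has lower limit at least $2\langle B(\rho)\rangle$. (The entropy
hypothesis of Eq.~(\ref{clash}) is removed by adding to its left-hand
side an arbitrarily small multiple of the entropy, whose mean is
bounded.) For any $j$,
\[
\sum_kh_k\ge(n-j)h_j+\sum_{k=j}^{n-2}(n-1-k)(h_{k+1}-h_k).
\]
Take $j=\lfloor tn\rfloor$, use Fatou's lemma in the sum, and let
$t\to0$. We obtain
\begin{equation}
\liminf(-d\log P_n)\ge\big\langle\lambda H(\rho|\nu)+\lambda^2B(\rho)\big\rangle
\ge\lambda(\mu T-1)-p(\Lambda+2T)^3 .
\label{many}
\end{equation}
The last inequality uses Eqs.~(\ref{dirichlet}) and (\ref{line}) with
$f=\lambda\tilde\rho(r,\cdot)$. The final bound is trivial for
$\lambda=0$, so by compactness it holds uniformly for bounded $nd$.

Put $K=p(\Lambda+2T)^3+2$. An arbitrary number of pieces can be split
into groups of $\lfloor K/d\rfloor$ and one remainder, ignoring clashes
between groups. By Eq.~(\ref{many}) each full group costs at least $\mu
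T-2$ per piece. Thus, for large $\Delta$ and \emph{all} $n$,
\begin{equation}
-\log P_n\ge n(\mu T-2)-K/d .
\label{alln}
\end{equation}

The fourth step restores the connectivity of the chain. Fix $\eta>0$
small, and divide the chain into $n=\lfloor L/(T+k)\rfloor$ pieces,
each preceded by a gap of length $k=\lceil\eta T\rceil$. By
Eq.~(\ref{tv}) there is an $M$, independent of $T$, such that the part
of $q_1^\Delta$ where it exceeds $M/2$ has mass at most
$\min(\frac12,e^{-\mu/\eta})$. Decompose a gap according to the first
of its $k$ unit steps that avoids this part. Since the later steps
preserve $m$, this gives $q_k^\Delta=q'+q''$, where $q'\le M$ and $q''$
has mass at most $e^{-\mu T}$.

Put the first bead at the origin and tile space with cubes of side
$\Lambda$. The centre of the cavity can be located to unit accuracy in
$O(V)$ ways, and the cavity then meets $(1+o(1))V/\Lambda^3$ cubes.
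There are at most $27^n$ choices for the cubes in which the pieces
start, and $2^n$ choices of $q'$ or $q''$. A piece that follows $q''$
is integrated out and contributes at most $e^{-\mu T}$. The other
pieces become independent, with law $\nu^\Delta$ in their cubes, at the
price of a factor $M\Lambda^3$ each. Applying Eq.~(\ref{alln}) in every
cube,
\[
-\log P(\text{thick and fits})\ge
n\,[\mu T-2-\log(54M\Lambda^3)]-\frac{KV}{\Lambda^3d}-o(L).
\]
Divide by $L$, and let $T\to\infty$ and then $\eta\to0$. The right-hand
side tends to $\mu-p/\bar c=\Phi(c)/c$, which is the lower bound.

We now turn to the upper bound. We prescribe a coarse itinerary for the
chain, and use the remaining freedom to remove overlaps. Fix a smooth,
positive, even probability density $f=\psi^2$. Such densities suffice
in Eq.~(\ref{ksf}), by convexity of $I$. The other parameters are
chosen in this order: a small $\eta$, a large integer $T$, a small
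$\epsilon$ with $1/\epsilon$ integer, and a small cell size. Constants
in $O(\eta)$ depend only on $f$ and $c$.

The first step defines a trial \emph{loop} of the wormlike chain. It
starts uniformly in a unit cube, with tangent distributed as $f$. For a
length $T$ the tangent diffuses with drift $\nabla\log\psi$, which
preserves $f$. Given the start, the density of this part relative to
the free chain is
\[
\frac{\psi(u(T))}{\psi(u(0))}\exp\Big(-\int_0^T\frac{\nabla^2\psi}{2\psi}\,ds\Big).
\]
We retain only paths for which this density is at most
$e^{T(I[f]+\eta)}$ and the displacement is at most $\eta T/2$. By
ergodicity and the evenness of $f$, they have probability at least
$1-\eta$ from any start. A free bridge of length $4\lceil\eta T\rceil$
then leads to an independent state, distributed like the initial one,
in the same cube or in an adjacent one. By Eq.~(\ref{positive}) the
density of the whole loop is at most $M=e^{T(I[f]+O(\eta))}$.

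Partition the states into small cells, periodically in space. Call a
pair of cells $(a,b)$ admissible if $q_\epsilon$ is positive on
$a\times b$ and varies there by a factor at most $e^{\eta\epsilon}$.
Write $q(a,b)$ for its integral over $a\times b$. The \emph{itinerary}
of a path is the sequence of cells it occupies at multiples of
$\epsilon$. Since $q_\epsilon$ is continuous, for small cells we lose
at most a further mass $\eta$ by requiring all steps of a loop to be
admissible. We impose this and normalize the law, given the start.

Now visit in serpentine order the unit cubes farther than $2T$ from the
wall, omitting a vanishing fraction. Make $n=\lceil\bar c/(Td)\rceil$
loops in each cube, the last of which ends in the next cube. The total
length exceeds $L$, and the excess can be discarded at the end. Given
all loops up to $j-2$, the law of loop $j$ is at most $1+O(\eta)$ times
that of a single trial loop. By the martingale law of large numbers,
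the following has conditional probability at least $1/2$ in each cube:
every step $a\to b$ occurs at most $(1+O(\eta))n$ times its expected
number in one trial loop. The first and last loop of each cube are left
out of this count. Call an itinerary good if this holds in all cubes.
The density bound and $V=o(L)$ show that, for the free wormlike chain,
\begin{equation}
\Pr(\text{good itinerary})\ge e^{-L(I[f]+O(\eta))}.
\label{good}
\end{equation}

The second step realizes a given good itinerary with the discrete
chain. Choose one state uniformly in each of its cells, independently,
and join consecutive states by independent bridges of $P$. Call a
bridge regular if $q^\Delta_\epsilon\ge e^{-\eta\epsilon}q_\epsilon$ at
its ends. Let $A_j$ be the event that bridge $j$ is irregular, or that
bridges $j$ and $j+1$ together violate (\ref{suff}). For $|i-j|\ge2$,
let $B_{ij}$ be the event that bridges $i$ and $j$, which are
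independent, are regular and come within $d$. If none of these events
occurs, the chain is thick and fits. By Eqs.~(\ref{tv}) and
(\ref{miss}), $\Pr(A_j)\to0$. This is uniform in $j$, since there are
finitely many admissible steps up to translation.

A regular bridge from $a$ to $b$ has density at most
$e^{2\eta\epsilon}/q(a,b)$ relative to a free segment started from $m$.
The sum of these densities over all counted bridges is therefore at
most
\begin{equation}
(1+O(\eta))\,\frac{\bar c}{\epsilon d}\,\bar w(\zeta,\zeta').
\label{intensity}
\end{equation}
Here $\bar w$ is the average over pairs of cells, with weight
$q_\epsilon$, of a translation-invariant function $w\le CM$. To obtain
$w$, sum the densities of the steps of one trial loop over all unit
cubes, and multiply by $\epsilon/T$. The steps of the first part
already give a translation-invariant sum. For the closing part, enlarge
the range of the final position to the cube of side two centred at the
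initial one, which multiplies its mass by eight. Under $w$, the initial
tangent thus has a distribution bounded by $f$ plus a measure of mass
$O(\eta)$. The uncounted loops add a bounded amount to
(\ref{intensity}), which is negligible as $d\to0$.

Equations (\ref{excl}) and (\ref{intensity}) now give
\begin{equation}
\sup_j\sum_i\Pr(B_{ij})\le CM\epsilon ,\qquad
\sum_{i<j}\Pr(B_{ij})\le\frac V2\Big(\frac{\bar c}{\epsilon d}\Big)^2
2d\epsilon^2\,\big(S[f]+O(\eta)\big).
\label{sums}
\end{equation}
In the second sum we replaced $\bar w$ by $w$, and each tangent by its
initial value. The resulting errors in the last bracket are
$O(M\|\bar w-w\|_1)$, with the norm taken per unit volume, and
$O(M^2\sqrt\epsilon)$. Both are below $\eta$ for small $\epsilon$ and
small cells. The second sum is thus at most $L(\bar cS[f]+O(\eta))$.

The events that share a variable with a given one all involve one of a
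bounded number of bridges. Their total probability is
$O(M\epsilon)+o(1)$. For small $\epsilon$ the local lemma therefore
applies with $x_E=(1+\eta)\Pr(E)$, and no event occurs with probability
at least $e^{-L(\bar cS[f]+O(\eta))}$. On regular bridges
$q_\epsilon^\Delta$ is at least $e^{-2\eta\epsilon}$ times the maximum
of $q_\epsilon$ on the pair of cells. Summing over good itineraries and
using Eq.~(\ref{good}),
\begin{equation}
-\log P(\text{thick and fits})\le L\big(I[f]+\bar c\,S[f]+O(\eta)\big).
\label{upper}
\end{equation}

This gives the bound $\gamma(c)$. The same construction can be run with
two different densities and two different $f$ in two regions of the
cavity, whose interface involves only $o(V)$ cubes. Optimizing gives
the convex envelope $\Phi(c)/c$. Finally, apply Eq.~(\ref{upper}) with
$f=1$ to a larger sphere, in which $c$ is arbitrarily small. It shows
that $\log P(\text{thick})=o(L)$. This completes the proof of
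Eq.~(\ref{main}).

Equation (\ref{main}) also determines the loading force
$F_{N+1}(R)-F_N(R)$. Its average over any fixed interval of reduced
densities, multiplied by $\ell$, converges to the average of $\Phi'$.
The functional (\ref{ksf}) is known to have a first-order
isotropic--nematic transition \cite{ks,vroege}. We verify the
consequence for $\Phi$, so that it does not rest on numerical
minimization.

The Legendre expansion of the kernel is
$(4/\pi)|u\times v|=1-\sum_{j\ge1}a_jP_{2j}(u\cdot v)$, with $a_j>0$,
$\sum a_j=1$ and $a_1=5/8$. Hence $D[f]=1-4S[f]/\pi$ lies between zero
and $\frac18\sum_{j\ge1}\|f_{2j}\|_2^2$, where $f_{2j}$ is the harmonic
component of degree $2j$. Let $c_*=\inf I/D$. For $f=1+\epsilon P_2$
one finds $I/D=6(1-\epsilon/7+O(\epsilon^2))$, so $c_*<6$. On the other
hand, expanding $\sqrt f$ about its mean and using the eigenvalues
$2j(2j+1)\ge6$ gives $D\le I/6+o(I)$ as $I\to0$. A minimizing sequence
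thus stays away from $f=1$. As $\sqrt f$ is bounded in $H^1$, there is
a minimizer $f_*$ with $D[f_*]>0$, and $c_*>0$.

It follows that $\gamma(c)=c$ for $c\le c_*$, while $c_*\le\gamma(c)\le
c-(c-c_*)D[f_*]$ beyond. The function $c\gamma(c)$ has a concave corner
at $c_*$, but its tangents at $c\le c_*/2$ lie below it. There are
therefore numbers $0<c_I<c_*<c_N$ such that $\Phi=c^2$ on $[0,c_I]$ and
$\Phi$ is affine on $[c_I,c_N]$. Returning to units of the bead
spacing, for $c\le c_I$ we have asymptotically
\begin{equation}
\text{work per bead}=\frac{\varphi}{2\Delta},\qquad
\text{force}=\frac{\varphi}{\Delta},
\label{linear}
\end{equation}
whatever the bending rigidity. Between $c_I$ and $c_N$ the force is
constant. Published numerical solutions of the functional give
$c_I\simeq5.1$ and $c_N\simeq5.5$ \cite{vroege,chen}.

The limit (\ref{main}) has $\varphi\to0$, whereas in a phage $\varphi$
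exceeds one half. We therefore treat DNA separately, with no expansion
in $1/\Delta$. \emph{For $\kappa=0$, $\Delta=1.25/0.34$ and any fixed
density $x\le0.054$,}
\begin{equation}
\limsup_{N\to\infty}\frac{F_N(R)}{N}<0.53 .
\label{ceiling}
\end{equation}
The proof makes rigorous the familiar picture of strands confined to
parallel channels \cite{odijk,sb}. Since $P(\text{thick})\le1$, it is
enough to bound $P(\text{thick and fits})$ from below.

Consider a strand that advances along an axis, with transverse bead
positions $y_n\in\mathbb R^2$. Put $\theta=1/\Delta=0.272$,
$Q=1-\theta^2/4$, and
\[
e_n=y_{n+1}-2y_n+y_{n-1},\qquad w_n=\tfrac12(y_{n+1}-y_{n-1}),\qquad
z_n=|w_n|^2/Q .
\]
We impose the convex constraints
\begin{equation}
|y_n|<b,\qquad z_n<\tfrac12,\qquad|e_n|^2<\theta^2(1-z_n).
\label{convex}
\end{equation}
They imply that the transverse steps $w_n\pm e_n/2$ are shorter than
one, so the strand is well defined.

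They also imply the local constraint. The vector
$\delta=t_n-t_{n-1}$ is orthogonal to $(t_n+t_{n-1})/2$, whose squared
length is $1-|\delta|^2/4$. Their transverse parts are $e_n$ and $w_n$,
so orthogonality gives
\[
\frac{|e_n|^2}{|\delta|^2}+\frac{|w_n|^2}{1-|\delta|^2/4}\ge1 .
\]
Thus $|\delta|$ never equals $\theta$ on the connected set
(\ref{convex}), which contains the straight strand. Moreover, two
consecutive bonds advance along the axis by more than
$2\sqrt{Q/2}>1.4$. Twelve bonds advance by more than $8.4>2\Delta$, so
(\ref{suff}) holds within the strand.

The allowed cap has area $\pi\theta^2$, so each allowed transverse step
has probability density at least $1/(\pi\theta^2)$. It remains to
estimate the volume $Z$ of the set (\ref{convex}) for sequences of a
large period $J$.

We first separate $e_n$ from $w_n$. With $A=1-z_n$, replace the last
constraint in (\ref{convex}) by the log-concave weight
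$A^{1-s}\,\mathbf 1\{|e_n|^2<\theta^2A^s\}$, and call the integral
$Z(s)$, so that $Z=Z(1)$. Let $K_n(e,w)$ be the integral of all the
other factors at fixed $e_n=e$ and $w_n=w$. It is log-concave by
Pr\'ekopa's theorem. It is unchanged by $(e,w)\to(-e,-w)$, and also by
$(e,w)\to(e,-w)$, which reverses the strand about bead $n$. Hence it is
even in $e$, and nonincreasing along rays in $e$. Writing the averages
over the disc $|e|^2<\theta^2A^s$ and over its rim,
\[
\frac{dZ}{ds}=\sum_n\int d^2w\;\pi\theta^2A\,|\log A|\,
\big(\langle K_n\rangle_{\rm disc}-\langle K_n\rangle_{\rm rim}\big)\ge0 .
\]
Therefore $Z\ge Z(0)$. In $Z(0)$ we use $1-z\ge e^{-z-z^2}$, valid for
$0\le z\le\frac12$.

Three hard constraints per bead remain. Each has the form $U<1$, with
$U=|y_n|^2/b^2$, $|e_n|^2/\theta^2$ or $2z_n$. We soften them one at a
time, by the peakedness argument of Kanter and Vaaler
\cite{kanter,vaaler}. For $0<\tau\le1$, replace
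\[
\mathbf 1\{U<1\}\quad\text{by}\quad\exp[-(U-1+\tau)_+/\tau].
\]
The new weight is even and log-concave, has the same integral over
$U$, and moves weight outwards. The integral of the other factors is
even and log-concave in the planar vector concerned, hence
nonincreasing along rays. Each replacement can therefore only lower the
total.

We can now use Jensen's inequality with a stationary isotropic Gaussian
trial measure. Under it each $U$ is exponentially distributed. With
$\tau=\langle U\rangle$, the softened constraint costs
$\langle(U-1+\tau)_+\rangle/\tau=e^{1-1/\tau}$. Take the periodic
Gaussian sequence with the spectrum of the second-order autoregressive
process for which
\[
\langle y_n\cdot y_{n+j}\rangle=0.25,\ 0.23,\ 0.192\qquad(j=0,1,2).
\]
As $J\to\infty$ one has $\langle|e_n|^2\rangle=0.044$ and $\bar
z=\langle z_n\rangle=0.029/Q$. The entropy per bead is
$1+\log(\pi\sigma^2)$, where the prediction error is
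$\sigma^2=0.0384-0.0196^2/0.0384=0.028395\ldots$ For $b=1.055$ we find
\begin{align}
\limsup_{J\to\infty}\Big[-\frac1J\log\frac{Z}{(\pi\theta^2)^J}\Big]
&\le\Big(\log\frac{\theta^2}{\sigma^2}-1\Big)+e^{1-\theta^2/0.044}
+e^{1-b^2/0.25}+\Big(\bar z+2\bar z^2+e^{1-1/(2\bar z)}\Big)\nonumber\\
&<-0.0423+0.5059+0.0317+0.0313<0.527 .
\label{number}
\end{align}

Finally we join such strands into one chain. Take $J\simeq\sqrt R$ and
a small fixed $\epsilon$. Requiring $|y_0|,|y_1|<\epsilon$ retains at
least a fraction $(\epsilon/b)^4$ of $Z$, because their joint density
is nonincreasing along rays. Both end bonds of a period are then nearly
on the axis. Confining its axial length to a suitable interval of width
$\epsilon$ costs a further factor of order $\epsilon/J$.

Slice the cavity into layers of this common height, separated by gaps
of a sufficiently large fixed width. In each layer put the axes on a
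triangular lattice of spacing $D_0=2\Delta+2b$, so that beads of
different strands are more than $2\Delta$ apart. Visit all but a
vanishing fraction of the axes along a nearest-neighbour path. Join
successive strands in the gaps by polygonal half-circles of diameter
$D_0$ with straight leads of length $3\Delta$, and pass to the next
layer by a slightly wavy axial link. These links obey the local
constraint and (\ref{suff}) strictly, since disjoint lattice edges are
at least $\sqrt3D_0/2>2\Delta$ apart. As they are not straight, small
deformations of a link give its final state a density bounded below on
a fixed neighbourhood. For small $\epsilon$ each link therefore costs
$O(1)$.

The extra cost per strand is $O(\log J)$, which is negligible. Each
strand has at least one bead per unit height, so the construction
accommodates every density
\[
x<\frac{4\pi}{3}\,\frac{2}{\sqrt3\,D_0^2}=0.05401\ldots
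\]
Together with Eq.~(\ref{number}), this proves Eq.~(\ref{ceiling}).

The full $\phi$29 capsid has $x=0.063$, and 85\% of this is $0.0536$,
within the range of Eq.~(\ref{ceiling}). The value $0.55$ obtained at
about this density in Ref.~\cite{mm} thus exceeds the long-chain limit
that it estimates. The margin is modest, but the ceiling counts only
conformations in which every strand keeps to its own channel. For
comparison, $x=0.054$ corresponds to $c\simeq4.0$, where
Eq.~(\ref{linear}) would give $0.07\,k_BT$ per base pair and 1.8 pN.
These two figures are only indicative, since $\varphi\simeq0.55$ is not
small and large corrections are to be expected.

\section{Conclusions}

We have derived the packaging work of a thick polymer from its
three-body constraint, in the limit of large thickness and at all
reduced densities. The limiting functional is that of Khokhlov and
Semenov. What is new is the proof that it is exact for a single
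hard-core chain, including the ordered regime, and hence that the
loading curve of the tube model develops a plateau. The lower bound
rests on the mutual information between pieces of chain that must avoid
each other, and the upper bound on the local lemma. At the thickness of
DNA, a convexity argument places the long-chain work below
$0.53\,k_BT$ per base pair at 85\% filling, under the value
extrapolated from short chains.

Several questions remain open. Equation (\ref{main}) comes with no rate
of convergence. At the thickness of DNA our bound is one-sided, and it
does not decide whether the force of 16 pN is also too high. Both
results concern large cavities, and so leave out the wall and curvature
effects of a real capsid, as well as electrostatics.

\end{document}
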